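\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{The Calabi homomorphism, Lagrangian paths and Whitehead's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a closed form $\beta$ of middle degree on a symplectic manifold $(X,\omega)$ with $\omega\wedge\beta=0,$ Solomon constructed a functional $\CC$ on exact Lagrangian paths that generalizes the Calabi homomorphism, and proved that it is homotopy invariant. We give a short proof of this theorem in full generality, using only Stokes' theorem and elementary de Rham cohomology. The pull-back of $\beta$ to a homotopy always has a primitive $\gamma,$ and $\CC$ is minus the integral of the closed form $\omega\wedge\gamma.$ The homotopy need not pass through exact paths. The same formula gives the first variation of $\CC$ and its value in the exact case.
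\end{abstract}

\maketitle

\pagestyle{plain}

\tableofcontents

\section{Introduction}
\subsection{The Calabi homomorphism and Solomon's functional}

A compactly supported Hamiltonian isotopy of a non-compact symplectic manifold determines a number, the integral of its Hamiltonian over space and time. Calabi~\cite{Ca70} found that this number does not change when the isotopy is deformed with fixed ends. By passing to graphs, one can view the isotopy as a path of Lagrangian submanifolds, and Solomon~\cite{So13} extended Calabi's invariant to such paths as follows.

Fix a symplectic $2n$-manifold $(X,\omega)$ and a connected oriented $n$-manifold $L$ without boundary. (For disconnected $L,$ see Remark~\ref{rem:disc}.) Write $\LL$ for the space of oriented Lagrangian submanifolds of $X$ that are diffeomorphic to $L.$ For compact $L,$ they are required to represent a fixed class $a\in H_n(X).$ For non-compact $L,$ they are required to agree with a fixed Lagrangian away from a compact set. The velocity $\frac{d}{dt}\Lambda_t$ of a path $\Lambda=\{\Lambda_t\}_{t\in[0,1]}$ in $\LL$ is a $1$-form on $\Lambda_t,$ whose definition is recalled in Section~\ref{ssec:lag}. The path is \emph{exact and compactly supported} if
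\[
\frac{d}{dt}\Lambda_t=dh_t
\]
for compactly supported functions $h_t:\Lambda_t\to\R.$

Fix also an $n$-form $\beta$ on $X$ such that
\begin{equation}\label{eq:beta}
d\beta=0,\qquad \omega\wedge\beta=0,\qquad\text{and}\qquad \int_a\beta=0\ \text{ if $L$ is compact.}
\end{equation}
Solomon's functional is
\[
\CC(\Lambda)=\int_0^1dt\int_{\Lambda_t}h_t\,\beta.
\]
The purpose of this paper is to give a simpler proof of the main theorem of~\cite{So13}, which is Theorem~1.1 there.

\begin{tm}[Solomon]\label{tm:main}
If two exact compactly supported paths are homotopic in $\LL$ with fixed endpoints, then $\CC$ takes the same value on both.
\end{tm}

The proof rests on one observation. The last condition in~\eqref{eq:beta} is there to make $\CC$ independent of the choice of $h_t,$ but it also says that $\beta$ is exact on each Lagrangian in $\LL.$ For non-compact $L,$ this exactness is automatic. Hence $\beta$ has a primitive $\gamma$ after it is pulled back to a path or a homotopy. One integration by parts gives
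\begin{equation}\label{eq:intro}
\CC(\Lambda)=-\int_{[0,1]\times L}f^*\omega\wedge\gamma,\qquad d\gamma=f^*\beta,
\end{equation}
where $f$ parametrizes $\Lambda.$ Over a homotopy the integrand is closed, because $\omega\wedge\beta=0,$ and Stokes' theorem applies.

Formula~\eqref{eq:intro} also yields the second theorem of~\cite{So13}, Theorem~1.3 there.

\begin{tm}[Solomon]\label{tm:exact}
Assume that $\omega=d\lambda$ and $\beta=d\gamma$ on $X,$ and that $\lambda\wedge\beta=-c\,\omega\wedge\gamma$ for a constant $c\neq-1.$ Then every exact compactly supported path $\Lambda$ satisfies
\[
(c+1)\,\CC(\Lambda)=\int_{\Lambda_0}\lambda\wedge\gamma-\int_{\Lambda_1}\lambda\wedge\gamma.
\]
\end{tm}

For non-compact $L,$ the identical contributions of $\Lambda_0$ and $\Lambda_1$ outside a compact set are understood to cancel.

\subsection{Earlier proofs}

The proof in~\cite{So13} takes place in the ambient manifold. It first realizes a homotopy of exact paths by a two-parameter family of Hamiltonian diffeomorphisms of $X$ (Lemma~2.11 and Corollary~2.12 there), and uses the flux homomorphism to find Hamiltonians for both parameters. It then relates the two Hamiltonians by an identity of Banyaga~\cite{Ba78} (Lemmas~2.3 and~2.6), and cancels the resulting terms by an integral identity for Poisson brackets (Lemmas~3.1 and~3.2). The present proof needs none of these steps. Hamiltonians enter only along the two paths being compared, so the intermediate paths, which are exact in~\cite{So13}, may be arbitrary.

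The closest earlier argument known to us is due to Li~\cite[Lemma~3.3]{Li25}. He takes $\beta$ to be the imaginary part of a holomorphic volume form, and assumes that $\omega=d\lambda$ on $X$ and that the $\Lambda_t$ are compact with $\lambda|_{\Lambda_t}=du_t.$ For suitably transported potentials $u_t,$ he shows that
\[
\CC(\Lambda)=\int_{\Lambda_1}u_1\beta-\int_{\Lambda_0}u_0\beta-\int_{\bigcup_t\Lambda_t}\lambda\wedge\beta,
\]
and he uses this to explain the homotopy invariance of $\CC$ in that setting. Thus the idea of rewriting $\CC$ as an integral over the chain swept out by the path appears in his work. We take a primitive of $\beta$ instead of $\omega,$ and take it on the parameter space instead of on $X.$ This removes the potentials and the boundary terms, together with the assumptions of exactness and compactness.

\subsection{The Hopf invariant}

The right side of~\eqref{eq:intro} has the form of Whitehead's integral for the Hopf invariant~\cite{Wh47}, and our use of Stokes' theorem is the classical proof that this integral is a homotopy invariant~\cite[\S 17]{BT82}. For surfaces, a link between such integrals and the Calabi homomorphism is well known: Gambaudo and Ghys~\cite{GG97} showed that the Calabi invariant is proportional to the helicity of the suspension flow. See also~\cite{De07,Ku15}.

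Section~\ref{sec:b} recalls the definitions and the textbook facts we need. Section~\ref{sec:p} contains the proofs.

\section{Background}\label{sec:b}
\subsection{Conventions and de Rham cohomology}

Put $I=[0,1].$ Products carry the product orientation. We use Stokes' theorem for compactly supported forms on manifolds with corners. We also use the computation of top degree de Rham cohomology~\cite[Theorems~17.31 and~17.32]{Le13}:
\begin{itemize}
\item[(A)] If $L$ is non-compact, every $n$-form on $L$ is exact. If $L$ is compact, every $n$-form on $L$ with integral zero is exact.
\end{itemize}
Finally, we use the Poincar\'e lemma, which is the homotopy formula for the contraction $(r,\theta,p)\mapsto(r\theta,p)$ of $I^k\times L$:
\begin{itemize}
\item[(B)] A closed form on $I^k\times L$ is exact if its restriction to $\{0\}\times L$ is exact.
\end{itemize}
No support condition is imposed on the primitives in (A) and (B).

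\subsection{Families of Lagrangian submanifolds}\label{ssec:lag}

The definitions are those of~\cite{AS01,So13}. A family $\Lambda:I^k\to\LL$ is \emph{smooth} if it has a \emph{lifting}, that is, a smooth map $f:I^k\times L\to X$ such that each $f_\theta=f(\theta,\cdot)$ is an orientation preserving diffeomorphism onto $\Lambda_\theta.$ As usual, if $L$ is non-compact, $f_\theta$ is independent of $\theta$ outside a compact set $K\subset L.$ Paths and homotopies are smooth in this sense. Outside $I^k\times K,$ the map $f$ factors through a Lagrangian embedding of $L.$ So, whether or not $L$ is compact, $f^*\omega$ has compact support.

The velocity of a path $\Lambda$ with lifting $f$ is defined by
\[
f_t^*\Big(\frac{d}{dt}\Lambda_t\Big)=\omega\big(\partial_tf_t,\,df_t(\cdot)\big).
\]
A different lifting changes $\partial_tf_t$ by a vector tangent to the Lagrangian $\Lambda_t,$ and so gives the same velocity. Since $f_t^*\omega=0,$ the definition can be restated as the identity
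\begin{equation}\label{eq:vel}
f^*\omega=dt\wedge f_t^*\Big(\frac{d}{dt}\Lambda_t\Big)
\end{equation}
of $2$-forms on $I\times L.$

\section{Proofs of the theorems}\label{sec:p}
\subsection{The general case}

\begin{lm}\label{lm:wh}
Let $f$ be a lifting of an exact compactly supported path $\Lambda,$ and let $\gamma$ be any $(n-1)$-form on $I\times L$ with $d\gamma=f^*\beta.$ Then
\[
\CC(\Lambda)=-\int_{I\times L}f^*\omega\wedge\gamma.
\]
\end{lm}
\begin{proof}
Let $\gamma_t$ be the restriction of $\gamma$ to $\{t\}\times L,$ so that $d\gamma_t=f_t^*\beta.$ The function $h_t\circ f_t$ has compact support. So, by~\eqref{eq:vel} and integration by parts on $L,$
\begin{align*}
\int_{I\times L}f^*\omega\wedge\gamma
&=\int_0^1dt\int_Ld(h_t\circ f_t)\wedge\gamma_t\\
&=-\int_0^1dt\int_L(h_t\circ f_t)\,f_t^*\beta=-\CC(\Lambda).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
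Let $\Lambda^s=\{\Lambda^s_t\}_{t\in I},$ for $s\in I,$ be a homotopy with fixed endpoints between exact compactly supported paths $\Lambda^0$ and $\Lambda^1.$ Let $F:I^2\times L\to X$ be a lifting, with coordinates $(s,t)$ on $I^2.$ By~\eqref{eq:beta} and~(A), the closed form $F^*\beta$ is exact on $\{0\}\times L.$ So, by~(B), we can write $F^*\beta=d\gamma$ on $I^2\times L.$ The compactly supported form
\[
\eta=F^*\omega\wedge\gamma
\]
is closed, since $d\eta=F^*(\omega\wedge\beta)=0.$ It restricts to zero on the faces $t=0$ and $t=1,$ since $F$ maps each of them into a single Lagrangian submanifold. By Stokes' theorem, its integrals over the remaining faces $\{0\}\times I\times L$ and $\{1\}\times I\times L$ are equal. By Lemma~\ref{lm:wh}, these integrals are $-\CC(\Lambda^0)$ and $-\CC(\Lambda^1).$
\end{proof}

\begin{rem}
For $(s,t)$ in the interior of $I^2,$ we did not use that $F(s,t,\cdot)$ is Lagrangian, or even an immersion. So, the homotopy may pass through arbitrary smooth maps $L\to X,$ as long as it is stationary outside a compact subset of $L.$
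\end{rem}

\begin{rem}\label{rem:disc}
If $L$ is disconnected, a constant can be added to $h_t$ on any compact component. So, $\CC(\Lambda)$ is well defined exactly when $\beta$ has integral zero over every compact component of $\Lambda_0.$ In that case, (A) applies to each component and the proof is unchanged.
\end{rem}

If one endpoint is allowed to move, the same argument gives the first variational formula~\cite[Proposition~3.3]{So13}, on which the applications to special Lagrangians in that paper are based.

\begin{pr}[Solomon]\label{pr:fv}
Let $\{\Lambda^s\}_{s\in I}$ be a smooth family of exact compactly supported paths with a common initial point. Suppose that $\frac{d}{ds}\Lambda^s_1=dk_s,$ where $k_s:\Lambda^s_1\to\R$ has compact support. Then
\[
\frac{d}{ds}\CC(\Lambda^s)=\int_{\Lambda^s_1}k_s\,\beta.
\]
\end{pr}
\begin{proof}
Define $F,\gamma$ and $\eta$ as above, and apply Stokes' theorem to $\eta$ on $[0,s]\times I\times L.$ The face $t=0$ still contributes nothing, so
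\[
\int_{\{s\}\times I\times L}\eta-\int_{\{0\}\times I\times L}\eta=\int_{[0,s]\times\{1\}\times L}\eta.
\]
Lemma~\ref{lm:wh}, whose proof holds for any time interval, turns this into
\[
\CC(\Lambda^s)-\CC(\Lambda^0)=\int_0^sdr\int_{\Lambda^r_1}k_r\,\beta.
\]
By that proof, the inner integral equals $-\int_{\{(r,1)\}\times L}i_{\partial_s}\eta,$ which is smooth in $r.$ Differentiating in $s$ gives the claim.
\end{proof}

\subsection{The exact case}

\begin{proof}[Proof of Theorem~\ref{tm:exact}]
Put $\mu=\lambda\wedge\gamma.$ Then
\[
d\mu=\omega\wedge\gamma-\lambda\wedge\beta=(c+1)\,\omega\wedge\gamma.
\]
Let $f$ be a lifting of $\Lambda,$ and let $\pi:I\times L\to L$ be the projection. The form $f^*\mu-\pi^*f_0^*\mu$ has compact support. Its differential is $f^*d\mu,$ because $f_0^*\mu$ has top degree on $L.$ So, Lemma~\ref{lm:wh} with the primitive $f^*\gamma,$ followed by Stokes' theorem, gives
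\[
(c+1)\,\CC(\Lambda)=-\int_{I\times L}f^*d\mu=\int_L\big(f_0^*\mu-f_1^*\mu\big).\qedhere
\]
\end{proof}

\end{document}
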